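\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{Thm}{Theorem}
\renewcommand{\theThm}{\Alph{Thm}}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Our}{\widehat{\mathcal{O}}^{\mathrm{ur}}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\gal}{\mathrm{gal}}
\newcommand{\LCM}{\Lambda^{\mathrm{CM}}}
\newcommand{\Lcyc}{\Lambda^{\mathrm{cyc}}}
\newcommand{\hLCM}{\widehat{\Lambda}^{\mathrm{CM}}}
\newcommand{\hLcyc}{\widehat{\Lambda}^{\mathrm{cyc}}}
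\newcommand{\Lf}{\mathcal{L}_p^{\mathrm{cyc}}(f)}
\newcommand{\Lpsi}{\mathcal{L}_p^{\Sigma}(\psi)}
\newcommand{\LKHT}{\mathcal{L}^{\mathrm{KHT}}}
\newcommand{\Af}{\mathcal{A}_f^{\mathrm{cyc}}}
\newcommand{\Aeta}{\mathcal{A}_\eta^{\mathrm{cyc}}}
\newcommand{\Xpsi}{X_{\Sigma_p,(\psi)}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Char}{Char}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Nr}{N}
\DeclareMathOperator{\Tw}{Tw}
\DeclareMathOperator{\spc}{sp}
\DeclareMathOperator{\rec}{rec}

\title[Cyclotomic descent for CM Hilbert cuspforms]{A short proof of the cyclotomic descent of the Iwasawa main conjecture for Hilbert cuspforms with complex multiplication}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

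\begin{abstract}
Hara and Ochiai proved that the multivariable main conjecture for a CM field implies the cyclotomic main conjecture for Hilbert cuspforms with complex multiplication by that field. We give a short proof, in which their inductive descent is replaced by a single count of generators and relations over the residue field. The proof needs neither their residual nontriviality hypothesis at $p$ nor the nonvanishing of the $p$-adic $L$-function.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

For an ordinary elliptic cuspform, the \emph{cyclotomic Iwasawa main conjecture} says that the $p$-adic $L$-function generates the characteristic ideal of the dual of the Selmer group. Many cases without complex multiplication are settled in \cite{Kato} and \cite{SU}. With complex multiplication, one descends from Rubin's two-variable theorem \cite{Rubin}. Hara and Ochiai \cite{HO} carried out the corresponding descent for Hilbert cuspforms. The difficulty is that characteristic ideals do not in general commute with specialisation. The aim of this article is to prove their theorem by a much shorter route, and under fewer hypotheses.

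\medskip
Let $p$ be an odd prime and $F$ a CM field of degree $2d$, with maximal totally real subfield $F^+$ and complex conjugation $c$. We suppose that $p$ is unramified in $F^+$ and that every place of $F^+$ above $p$ splits in $F$. Fix a \emph{$p$-ordinary CM type} $\Sigma$. Thus the set $\Sigma_p$ of $p$-adic places induced by $\Sigma$ and its conjugate $\Sigma_p^c$ partition the places of $F$ above $p$. Let $\eta$ be a gr\"o{\ss}encharacter of type $(A_0)$ on $F$ which is unramified at the places in $\Sigma_p$ and has archimedean part
\begin{equation}\label{eq:type}
\eta(x_\infty)=\prod_{\sigma\in\Sigma}x_\sigma^{-\kappa_{1,\sigma}}\,\bar x_\sigma^{-\kappa_{2,\sigma}},
\qquad \kappa_{1,\sigma}<\kappa_{2,\sigma}.
\end{equation}
In the language of \cite{HO}, $\eta$ is ordinary and admissible with respect to $\Sigma$. We write $f=\vartheta(\eta)^{p\text{-st}}$ for the nearly $p$-ordinary $p$-stabilisation of its theta lift, $\eta^\gal$ for its $p$-adic Galois character, and $\fC$ for the prime-to-$p$ part of its conductor.

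Let $\widetilde F$ be the compositum of the $\Z_p$-extensions of $F$, and put $\widetilde F_\infty=\widetilde F(\mu_p)$. With $\cO$ the ring of integers of a sufficiently large finite extension of $\Q_p$, set
\[
\LCM=\cO[[\Gal(\widetilde F_\infty/F)]],\qquad \Lcyc=\cO[[\Gal(F(\mu_{p^\infty})/F)]].
\]
Replacing $\cO$ by $\Our=\cO\widehat{\Z}_p^{\mathrm{ur}}$ defines $\hLCM$ and $\hLcyc$. Each of these four rings is a product of $p-1$ power series rings, which we call its \emph{components}.

Choose a \emph{branch character} $\psi$ for $\eta$. This is a character of $G_F$ of finite order such that $\eta^\gal\psi^{-1}$ factors through $\Gal(\widetilde F_\infty/F)$, and such that the field $K$ cut out by $\psi$ over $F(\mu_p)$ is linearly disjoint from $\widetilde F$ over $F$. One obtains such a character by splitting off the torsion subgroup of the ray class group modulo $\fC p^\infty$ and restricting $\eta^\gal$ to it. Put $K_\infty=K\widetilde F$ and $\cG=\Gal(K_\infty/F)$. Let $X_{\Sigma_p}$ be the Galois group of the maximal abelian pro-$p$ extension of $K_\infty$ unramified outside $\Sigma_p$. It is a finitely generated $\Z_p[[\cG]]$-module (see \cite[Section~1.2]{HT94}). The rule $g\mapsto\psi(g)g|_{\widetilde F_\infty}$ defines the module
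\[
\Xpsi=X_{\Sigma_p}\otimes_{\Z_p[[\cG]]}\LCM ,
\]
and it sends the Katz--Hida--Tilouine measure of tame level $\fC$ to an element $\Lpsi$ of $\hLCM$. The multivariable main conjecture is the equality
\begin{equation}\tag{IMC$_{F,\psi}$}
(\Lpsi)=\Char_{\LCM}(\Xpsi)\,\hLCM .
\end{equation}
Finally, let $\Tw$ be the automorphism $g\mapsto\eta^\gal\psi^{-1}(g)g$ of $\LCM$, and let $\spc\colon\LCM\to\Lcyc$ be $\Tw$ followed by the natural projection. We use the same symbols over $\Our$.

Our first statement compares $\Lpsi$ with the cyclotomic $p$-adic $L$-function $\Lf$. The condition (per) in it says that an explicit ratio of complex periods is a $p$-adic unit; see Section~\ref{ssc:comparison}.

\begin{Thm}[=Theorem~\ref{thm:analytic}]\label{Thm:A}
The elements $\spc(\Lpsi)$ and $\Lf$ differ by a unit of $\hLcyc[1/p]$. Under {\upshape(per)} they differ by a unit of $\hLcyc$.
\end{Thm}

The algebraic statement concerns Greenberg's Selmer group $\Sel_{\Af}$ of the cyclotomic deformation of $f$. It is unconditional. We give a module that is not torsion the characteristic ideal zero, component by component.

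\begin{Thm}[=Theorem~\ref{thm:algebraic}]\label{Thm:B}
We have $\spc\bigl(\Char_{\LCM}(\Xpsi)\bigr)=\Char_{\Lcyc}(\Sel_{\Af}^\vee)$.
\end{Thm}

Together these give the main result.

\begin{Thm}[=Theorem~\ref{thm:main}]\label{Thm:C}
Assume {\upshape(IMC$_{F,\psi}$)}. Then
\[
(\Lf)=\Char_{\Lcyc}(\Sel_{\Af}^\vee)
\]
as ideals of $\hLcyc[1/p]$. If {\upshape(per)} holds, or if the period conjecture \cite[Conjecture~2.26]{HO} holds, then this is an equality of ideals of $\Lcyc$.
\end{Thm}

The main theorem of Hara and Ochiai \cite[Theorem~D = Theorem~3.41]{HO} has the same conclusion and two further hypotheses. One is that no component of $\Lf$ vanishes. The other, called (ntr), is that for $v\in\Sigma_p^c$ the reduction of $\eta^\gal|_{D_v}$ is not a power of the mod $p$ cyclotomic character. For a CM elliptic curve over $\Q$, the latter excludes the anomalous primes. For what is known about (IMC$_{F,\psi}$) itself, see \cite{Hsieh}, \cite{BHTY} and Remark~\ref{rem:hsieh}.

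\medskip
Most of the work in \cite{HO} goes into the algebraic side. The variables are removed one at a time along carefully chosen hyperplanes. At each step pseudonull submodules are excluded by Greenberg's criterion \cite{Greenberg}. The weak Leopoldt theorem starts the induction, and an exact control theorem and a comparison of the global and local duality pairings continue it. The same descent is used again in \cite{HO24}.

We use none of this. On each component we introduce one module $Y$ and make two observations.
\begin{itemize}
\item[-] The module $Y$ has no more relations than generators, so its characteristic ideal is a determinant and commutes with specialisation. To see this we apply Tate's classical theorems to a single Galois module, of dimension one over the residue field.
\item[-] One explicit ideal annihilates all the differences between $Y$, the dual Selmer group and the twisted Iwasawa module. This ideal has height at least two even after cyclotomic specialisation, because $\kappa_{1,\sigma}<\kappa_{2,\sigma}$. This is what removes (ntr).
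\end{itemize}

The ingredients have precedents. The complex defining $Y$ is a special case of Nekov\'a\v{r}'s Selmer complexes \cite{Nekovar}. Such complexes are applied to CM fields in \cite{BCGKST}, \cite{BS} and \cite{Kataoka21}. Descending by means of a determinant is a familiar principle in that theory. The closest instance we know is Kataoka's work \cite{Kataoka20} on CM elliptic curves over imaginary quadratic fields. Here we do without the perfectness, base change and duality theorems for complexes over Iwasawa algebras. Instead we bound the number of relations by a residual $H^2$, as Mazur does for deformation rings \cite{Mazur}. Theorem~\ref{Thm:A} is due to Hara and Ochiai, and we follow them in comparing interpolation formulae. We shorten the comparison by using only one critical point and only highly ramified characters, so that no Euler factor occurs.

\medskip
Section~\ref{sc:analytic} recalls the two $p$-adic $L$-functions and proves Theorem~\ref{Thm:A}. In Section~\ref{sc:algebraic}, the two observations above are established in Sections~\ref{ssc:square} and \ref{ssc:error}. Theorems~\ref{Thm:B} and \ref{Thm:C} follow in Sections~\ref{ssc:specialisation} and \ref{ssc:IMC}. From \cite{HO} we take only definitions and normalisations, and we cite it by the numbering of its arXiv version.

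\subsubsection*{\bf Notation}
We fix embeddings of $\overline\Q$ into $\C$ and $\overline\Q_p$. For an embedding $\tau\colon F\to\overline\Q$, we write $\tau\mid v$ if $\tau$ induces the $p$-adic place $v$. Rings of integers of number fields are denoted by $\fr$, and absolute norms of ideals by $\cN$. For a finite place $v$, the groups $I_v\subset D_v$ are the inertia and decomposition subgroups of the absolute Galois group. The reciprocity maps $\rec$ and $\rec_v$ send uniformisers to geometric Frobenius elements. Since $p$ is unramified in $F$, the cyclotomic character $\chi$ identifies both $\Gal(F(\mu_{p^\infty})/F)$ and $\Gal(F^+(\mu_{p^\infty})/F^+)$ with $\Z_p^\times$. Their characters of finite order are thereby Dirichlet characters.

Cochains and homomorphisms are continuous. A ring acts on a Pontrjagin dual $N^\vee$ by $(r\varphi)(x)=\varphi(rx)$. For a finitely generated module $N$ over a regular local ring $R$, we put $\Char_R(N)=\prod_{\mathrm{ht}\,\mathfrak q=1}\mathfrak q^{\mathrm{length}\,N_{\mathfrak q}}$ if $N$ is torsion, and $\Char_R(N)=0$ otherwise. This ideal depends only on the localisations of $N$ at the primes of height at most one. If $N$ is the cokernel of a square matrix $B$, then $\Char_R(N)=(\det B)$, by the theory of elementary divisors over these localisations.

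\section{The analytic side}\label{sc:analytic}

We first collect the classical facts on $\eta$, on $f$ and on the two $p$-adic $L$-functions. The comparison is made in Section~\ref{ssc:comparison}.

\subsection{Hilbert cuspforms with complex multiplication}\label{ssc:classical}

The integer $[\kappa]=\kappa_{1,\sigma}+\kappa_{2,\sigma}$ does not depend on $\sigma$, and $|\eta|=|\cdot|_{\mathbb A_F}^{-[\kappa]/2}$. Put $\mu_\sigma=\kappa_{1,\sigma}$ and $\mu_{\sigma c}=\kappa_{2,\sigma}$ for $\sigma\in\Sigma$. The character $\eta^\gal$ is defined by
\begin{equation}\label{eq:avatar}
\eta^\gal(\rec_v x)=\eta_v(x)\prod_{\tau\mid v}\tau(x)^{-\mu_\tau}\qquad(x\in F_v^\times)
\end{equation}
for all finite places $v$, the product being empty if $v\nmid p$. The same rule attaches $\chi$ to $|\cdot|_{\mathbb A_F}$. For $v\mid p$ we therefore have
\begin{equation}\label{eq:cyc}
\chi(\rec_v p)=1,\qquad \chi(\rec_v x)=\Nr_{F_v/\Q_p}(x)\quad(x\in\fr_{F,v}^\times).
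\end{equation}

The theta lift $\vartheta(\eta)$ is the primitive Hilbert cuspform of weight $(\kappa_1,\kappa_2)$ whose Fourier coefficient at $\mathfrak a$ is the sum of the values of the ideal character of $\eta$ on the integral ideals of relative norm $\mathfrak a$ (see \cite[Section~7B]{Gelbart}). Its Galois representation is induced from $\eta^\gal$. The form $f$ has the same coefficients at ideals prime to $p$. If $v\in\Sigma_p$ lies above the prime $\fp$ of $F^+$, the $U(\fp)$-eigenvalue of $f$ is $\alpha_\fp=\eta_v(p)$.

\begin{rem}
One may instead start, as in \cite[Section~3.5]{HO}, from a nearly $p$-ordinary $p$-stabilised theta lift of cohomological weight, with no CM type given. Put $\Sigma=\{\tau:\mu_\tau<\mu_{\tau c}\}$. The eigenvalue $\alpha_\fp$ is nonzero, so it equals $\eta_v(p)$ for some $v\mid\fp$ at which $\eta$ is unramified. By \eqref{eq:avatar} its $p$-adic valuation is $\sum_{\tau\mid v}\mu_\tau$. Near ordinarity says that this valuation is $\sum_{\tau\mid v}\min(\mu_\tau,\mu_{\tau c})$. Hence every $\tau\mid v$ lies in $\Sigma$, and we are in the setting of the Introduction.
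\end{rem}

We work at the smallest critical integer $m=1+\max_\sigma\kappa_{1,\sigma}$. The maximum of $\kappa_{1,\sigma}$ and the minimum of $\kappa_{2,\sigma}$ are attained at the same $\sigma$, so
\begin{equation}\label{eq:critical}
\kappa_{1,\sigma}<m\le\kappa_{2,\sigma}\qquad\text{for all }\sigma\in\Sigma.
\end{equation}

\subsection{The two $p$-adic $L$-functions}

We state only the cases of the defining interpolation formulae that we need. For a character $\phi$ of $\Z_p^\times$ of conductor $p^n>1$, put
\[
G(\phi)=\sum_{y\in(\fr_{F^+}/p^n)^\times}\phi(\Nr_{F^+/\Q}y)\exp\bigl(2\pi\sqrt{-1}\,\Tr_{F^+/\Q}(y)/p^n\bigr).
\]
Let $L(f,\phi^{-1},s)$ be the twist of $L(f,s)$ by $\mathfrak a\mapsto\phi^{-1}(\cN\mathfrak a)$. Let $C^{\pm}_{f,\infty}\in\C^\times$ be the $p$-optimal periods of $f$ of signature $\pm(1,\dots,1)$. We take them normalised so that the following formula holds, and we use no other property of them.

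\begin{thm}[{\cite{Manin}, \cite{Ochiai}; normalised as in \cite[Theorem~2.15]{HO}}]\label{thm:manin}
The cyclotomic $p$-adic $L$-function $\Lf$ lies in $\Lcyc[1/p]$. For every $\phi$ of conductor $p^n>1$ it satisfies
\[
\chi^m\phi(\Lf)=G(\phi)\prod_{\fp\mid p}\Bigl(\frac{\cN\fp^{m-1}}{\alpha_\fp}\Bigr)^{n}\,
\frac{L(f,\phi^{-1},m)}{C_{f,\infty}^{\phi(-1)}},
\]
the right-hand side being algebraic.
\end{thm}

The measure of Katz, Hida and Tilouine depends on a polarisation, given by an element $\delta\in F$ with $\delta^c=-\delta$ and $\operatorname{Im}\sigma(\delta)>0$ for $\sigma\in\Sigma$. It is chosen so that $2\delta$ generates the different of $F$ at the places above $p$ \cite[Lemma~(5.7.35)]{Katz}. In our situation $2\delta$ is therefore a unit at these places. Let $\Omega_{\infty,\sigma}\in\C^\times$ and $\Omega_{p,\sigma}\in(\Our)^\times$ be the CM periods, and let $D_{F^+}$ be the discriminant of $F^+$. For $v\mid p$ put $\mathbf e_v(x)=\exp(-2\pi\sqrt{-1}\,\Tr_{F_v/\Q_p}x)$, the trace being read in $\Q_p/\Z_p\subset\Q/\Z$.

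\begin{thm}[{\cite[Theorem~(5.3.0)]{Katz}, \cite[Theorem~II]{HT93}}]\label{thm:KHT}
Let $F_{\fC p^\infty}$ be the ray class field of $F$ modulo $\fC p^\infty$. There is a measure $\LKHT\in\Our[[\Gal(F_{\fC p^\infty}/F)]]$ with the following property. Let $\lambda$ be a gr\"o{\ss}encharacter of conductor dividing $\fC p^\infty$ which is ramified at every prime dividing $\fC p$. Suppose that $\lambda(x_\infty)=\prod_{\sigma\in\Sigma}x_\sigma^{w+r_\sigma}\bar x_\sigma^{-r_\sigma}$, with integers satisfying $w+r_\sigma\ge1$ and $r_\sigma\ge0$. Then
\begin{multline*}
\frac{\lambda^\gal(\LKHT)}{\prod_\sigma\Omega_{p,\sigma}^{w+2r_\sigma}}
=\frac{(-1)^{wd}(\fr_F^\times:\fr_{F^+}^\times)}{\sqrt{|D_{F^+}|}}\,W_p(\lambda)\,L(\lambda,0)\\
\times\prod_{\sigma\in\Sigma}\frac{\Gamma(w+r_\sigma)}{\Omega_{\infty,\sigma}^{w+2r_\sigma}}
\Bigl(\frac{2\pi}{\operatorname{Im}\sigma(2\delta)}\Bigr)^{r_\sigma},
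\end{multline*}
the right-hand side being algebraic. Here, with $n_v$ the conductor exponent of $\lambda_v$,
\[
W_p(\lambda)=\prod_{v\in\Sigma_p}\bigl(\cN v\cdot\lambda_v(p)\bigr)^{-n_v}
\sum_{x\in(\fr_{F,v}/p^{n_v})^\times}\lambda_v(x)\,\mathbf e_v\Bigl(\frac{x}{2\delta p^{n_v}}\Bigr).
\]
\end{thm}

In the last formula we have taken $p$ as the uniformiser at each $v\in\Sigma_p$.

\subsection{Comparison of the $p$-adic $L$-functions}\label{ssc:comparison}

For $\epsilon=\pm$ define the nonzero complex number
\[
P^\epsilon=C^\epsilon_{f,\infty}\prod_{\sigma\in\Sigma}
\frac{\Gamma(m-\kappa_{1,\sigma})}{\Omega_{\infty,\sigma}^{\kappa_{2,\sigma}-\kappa_{1,\sigma}}}
\Bigl(\frac{2\pi}{\operatorname{Im}\sigma(2\delta)}\Bigr)^{\kappa_{2,\sigma}-m}.
\]
The period condition of the Introduction is the following.
\begin{description}
\item[(per)] The numbers $P^+$ and $P^-$ are algebraic and are $p$-adic units.
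\end{description}

\begin{thm}[Theorem~\ref{Thm:A}]\label{thm:analytic}
There is a unit $U$ of $\hLcyc$ with the following property. On each component, either $\spc(\Lpsi)$ and $\Lf$ both vanish, or there is a sign $\epsilon$ such that $P^\epsilon$ is algebraic, lies in $\Our[1/p]$, and
\[
\spc(\Lpsi)=P^\epsilon\,U\,\Lf
\]
on that component.
\end{thm}

\begin{proof}
Let $\phi$ have conductor $p^n$, where $n$ exceeds the conductor exponents of $\eta$ at all places above $p$. Put $\lambda=\eta\,|\cdot|_{\mathbb A_F}^m\,(\phi\circ\chi\circ\rec)$, so that $\lambda^\gal=\eta^\gal\chi^m\phi$. By the definitions,
\[
\chi^m\phi\bigl(\spc(\Lpsi)\bigr)=\lambda^\gal(\LKHT).
\]

For $v\mid p$ the extension $F_v/\Q_p$ is unramified, so the norm maps each step of the unit filtration of $F_v$ onto the corresponding step for $\Q_p$. By \eqref{eq:cyc}, the character $\phi\circ\chi\circ\rec_v$ thus has conductor exponent $n$, and so does $\lambda_v$. The prime-to-$p$ conductor of $\lambda$ is $\fC$. Its infinity type is given by $w+r_\sigma=m-\kappa_{1,\sigma}$ and $r_\sigma=\kappa_{2,\sigma}-m$. By \eqref{eq:critical}, Theorem~\ref{thm:KHT} applies to $\lambda$.

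Neither $L(\lambda,s)$ nor $L(f,\phi^{-1},s+m)$ has an Euler factor above $p$, and their Dirichlet series agree term by term. Hence $L(\lambda,0)=L(f,\phi^{-1},m)$.

For $v\in\Sigma_p$ above $\fp$, formula \eqref{eq:cyc} gives $\lambda_v(p)=\alpha_\fp\cN\fp^{-m}$, and $\lambda_v(x)=\phi(\Nr_{F_v/\Q_p}x)$ for units $x$. Substitute $x=-2\delta y$ in $W_p(\lambda)$ and use $\prod_{v\in\Sigma_p}\fr_{F,v}/p^n=\fr_{F^+}/p^n$. This yields
\[
W_p(\lambda)=\phi(u)\,G(\phi)\prod_{\fp\mid p}\Bigl(\frac{\cN\fp^{m-1}}{\alpha_\fp}\Bigr)^n,
\qquad u=\prod_{v\in\Sigma_p}\Nr_{F_v/\Q_p}(-2\delta)\in\Z_p^\times.
\]
Theorems~\ref{thm:manin} and \ref{thm:KHT} now give
\begin{equation}\label{eq:values}
\chi^m\phi\bigl(\spc(\Lpsi)\bigr)=c_0\,\phi(u)\cdot\bigl(P^{\phi(-1)}\,\chi^m\phi(\Lf)\bigr).
\end{equation}
Here the last bracket is formed in $\C$ and is algebraic, and
\[
c_0=(-1)^{[\kappa]d}\,(\fr_F^\times:\fr_{F^+}^\times)\,|D_{F^+}|^{-1/2}\prod_{\sigma\in\Sigma}\Omega_{p,\sigma}^{\kappa_{2,\sigma}-\kappa_{1,\sigma}}.
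\]
The map $x\mapsto x/x^c$ embeds $\fr_F^\times/\fr_{F^+}^\times$ into the group of roots of unity of $F$. Since $p$ is odd and unramified in $F$, it divides neither the order of that group nor $D_{F^+}$. So $c_0\in(\Our)^\times$. Let $[u]$ be the group element corresponding to $u$, and put $U=c_0u^{-m}[u]$. This is a unit of $\hLcyc$ with $\chi^m\phi(U)=c_0\phi(u)$.

Fix a component. Infinitely many of our characters $\chi^m\phi$ belong to it, and they share the sign $\epsilon=\phi(-1)$. By the Weierstrass preparation theorem, a power series with bounded coefficients is determined by its values at these characters. If $\Lf$ vanishes at all of them, then \eqref{eq:values} shows that both elements vanish on the component. Otherwise $P^\epsilon$ is algebraic, and \eqref{eq:values} gives the asserted identity. Comparing a nonzero coefficient shows that $P^\epsilon\in\Our[1/p]$.
\end{proof}

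\begin{rem}[On the period conjecture]\label{rem:period}
The ratio which \cite[Conjecture~2.26]{HO} predicts to be a $p$-adic unit is, for the two signatures that occur here,
\[
Q^\epsilon=\pm P^\epsilon\prod_{\sigma\in\Sigma}\Bigl(\frac{2\pi}{\operatorname{Im}\sigma(2\delta)}\Bigr)^{m}.
\]
It agrees with $\pm P^\epsilon$ if $m=0$, that is, if $f$ is its own critical twist. In general (per) is that prediction for the critical twist of $f$.

The conjecture as printed also suffices for the integral comparison. On a component where $\Lf\neq0$, the number $P^\epsilon$ is algebraic. If $Q^\epsilon$ is an algebraic $p$-adic unit, the transcendence of $\pi$ forces $m=0$, and then $P^\epsilon=\pm Q^\epsilon$ is a unit. Under either hypothesis, therefore, $\spc(\Lpsi)$ and $\Lf$ differ by a unit of $\hLcyc$.
\end{rem}

\section{The algebraic side}\label{sc:algebraic}

We first rewrite the Selmer group of $f$ over $F$. We then construct the module $Y$, and compare it with the two modules in Theorem~\ref{Thm:B}.

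\subsection{Selmer groups}

Let $S$ be the set of places of $F$ dividing $\fC p\infty$, let $F_S$ be the maximal extension of $F$ unramified outside $S$, and put $G_S=\Gal(F_S/F)$. Set
\[
T=\Sigma_p^c\cup\{v: v\mid\fC\}.
\]
The characters $\psi$ and $\eta^\gal$ agree on the inertia groups away from $p$, so $K_\infty\subset F_S$. Consider the character
\[
\rho\colon G_S\twoheadrightarrow\cG\longrightarrow(\LCM)^\times,\qquad g\longmapsto\eta^\gal(g)\,g|_{\widetilde F_\infty}.
\]
\emph{We let $G_S$ act on every discrete $\LCM$-module $M$ through $\rho$}, and we define
\[
\Sel(M)=\Ker\Bigl(H^1(G_S,M)\to\prod_{v\in T}H^1(I_v,M)\Bigr).
\]
Equivalently, $\Sel(M)$ consists of the classes in $H^1(F,M)$ that are unramified outside $\Sigma_p$.

The module $\Aeta=(\Lcyc)^\vee$ is the cyclotomic deformation of $\eta^\gal$. As in \cite[Section~3.1.3]{HO}, the Galois lattice of $f$ is the one induced from $\cO(\eta^\gal)$. Its cyclotomic deformation is thus $\Af=\Ind_{G_F}^{G_{F^+}}\Aeta$. For $v\in\Sigma_p$ above $\fp$ we have
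\[
\Af|_{D_\fp}=\Aeta|_{D_v}\oplus\Aeta|_{D_{v^c}},
\]
and the ordinary submodule $\mathrm{Fil}^+_\fp$ is the first summand. Greenberg's Selmer group $\Sel_{\Af}$ is the kernel of
\[
H^1(F^+,\Af)\longrightarrow\prod_{\mathfrak l\nmid p\infty}H^1(I_{\mathfrak l},\Af)\times\prod_{\fp\mid p}H^1(I_\fp,\Af/\mathrm{Fil}^+_\fp).
\]

\begin{lem}\label{lem:shapiro}
The $\Lcyc$-modules $\Sel_{\Af}$ and $\Sel(\Aeta)$ are isomorphic.
\end{lem}

\begin{proof}
Shapiro's lemma gives $H^1(F^+,\Af)\cong H^1(F,\Aeta)$. Let $\mathfrak l$ be any prime of $F^+$. By Mackey's formula, restriction to $I_{\mathfrak l}$ corresponds to the family of restrictions to the groups $G_F\cap gI_{\mathfrak l}g^{-1}$, for $g\in G_F\backslash G_{F^+}/I_{\mathfrak l}$. These are inertia groups at places of $F$ above $\mathfrak l$, and every such place occurs. For $\mathfrak l=\fp\mid p$, dividing by $\mathrm{Fil}^+_\fp$ deletes the condition at the place in $\Sigma_p$. So $\Sel_{\Af}$ corresponds to the classes unramified outside $\Sigma_p$.
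\end{proof}

From now on $R$ is a component of $\LCM$, with maximal ideal $\fm$ and residue field $k$. We write $\bar R\cong\cO[[t]]$ for the corresponding component of $\Lcyc$, and $x\mapsto\bar x$ for the natural surjection $R\to\bar R$. We regard $\rho$ as taking values in $R^\times$.

\subsection{Generators and relations}\label{ssc:square}

For a discrete $R$-module $M$, let $H^i_T(M)$ be the cohomology of the complex
\[
C^i(G_S,M)\oplus\bigoplus_{v\in T}C^{i-1}(D_v,M),\qquad
\partial(a,(b_v)_v)=\bigl(\partial a,(a|_{D_v}-\partial b_v)_v\bigr).
\]
This complex is an exact $R$-linear functor of $M$, so a short exact sequence of modules gives a long exact sequence of the groups $H^i_T$. By construction there is also an exact sequence
\begin{equation}\label{eq:cone}
\cdots\to H^i_T(M)\to H^i(G_S,M)\to\bigoplus_{v\in T}H^i(D_v,M)\to H^{i+1}_T(M)\to\cdots.
\end{equation}
Since $T$ is not empty, $H^0_T(M)=0$.

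\begin{lem}\label{lem:count}
For $M=k^\vee$, the spaces $H^1_T(M)$ and $H^2_T(M)$ have the same finite dimension over $k$.
\end{lem}

\begin{proof}
Put $M^*=\Hom(M,\mu_p)$. The Poitou--Tate sequence \cite[Theorem~I.4.10]{Milne} ends with the exact sequence
\[
H^2(G_S,M)\to\bigoplus_{v\in T\cup\Sigma_p}H^2(D_v,M)\to H^0(G_S,M^*)^\vee\to0 .
\]
Under local duality, the restriction of the second map to the summand at $v$ is dual to the inclusion $H^0(G_S,M^*)\subset H^0(D_v,M^*)$. It is therefore already surjective. Hence any family of local classes indexed by $T$ can be completed, by suitable classes at $\Sigma_p$, to an element of the kernel of the second map. It follows that $H^2(G_S,M)\to\bigoplus_{v\in T}H^2(D_v,M)$ is surjective, and we may end \eqref{eq:cone} at this map.

For $H=G_S$ or $D_v$, the spaces $H^i(H,M)$ are finite. Write $e(H)=\sum_{i=0}^2(-1)^i\dim_kH^i(H,M)$. Counting dimensions in the truncated sequence gives
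\[
\dim_kH^2_T(M)-\dim_kH^1_T(M)=e(G_S)-\sum_{v\in T}e(D_v).
\]
We have $\dim_kM=1$, and $F$ has $d$ complex places and no real place. Tate's Euler characteristic formulae \cite[Theorems~I.5.1 and I.2.8]{Milne} thus give $e(G_S)=-d$, together with $e(D_v)=-[F_v:\Q_p]$ for $v\mid p$ and $e(D_v)=0$ for $v\nmid p$. Since $\sum_{v\in\Sigma_p^c}[F_v:\Q_p]=d$, the difference is zero.
\end{proof}

\begin{pro}\label{prop:square}
The $R$-module $Y=H^1_T(R^\vee)^\vee$ is the cokernel of a square matrix $B$ over $R$. The $\bar R$-module $H^1_T(\bar R^\vee)^\vee$ is the cokernel of $\bar B$.
\end{pro}

\begin{proof}
For a finitely generated $R$-module $N$ put $\cH_i(N)=H^i_T(N^\vee)^\vee$. These are covariant $R$-linear functors with long exact sequences, and $\cH_0=0$. Hence $\cH_1$ is right exact. Viewing the elements of $N$ as maps $R\to N$, we obtain a natural map
\begin{equation}\label{eq:tensor}
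Y\otimes_RN\longrightarrow\cH_1(N).
\end{equation}
It is bijective for free $N$. Taking a finite presentation, we see that it is bijective for all $N$.

Let $h$ be the common dimension in Lemma~\ref{lem:count}. By \eqref{eq:tensor}, $\dim_kY/\fm Y=h$. Nakayama's lemma for compact modules gives an exact sequence
\[
0\to Z\to R^h\to Y\to0
\]
in which $R^h\to Y$ is bijective modulo $\fm$. Therefore $Z/\fm Z\cong\Tor_1^R(Y,k)$. On the other hand, the sequence $0\to\fm\to R\to k\to0$ and \eqref{eq:tensor} give an exact sequence
\[
\cH_2(k)\to Y\otimes_R\fm\to Y .
\]
The kernel of the last map is $\Tor_1^R(Y,k)$, which thus has dimension at most $\dim_k\cH_2(k)=h$. So $Z$ can be generated by $h$ elements, and we take these as the columns of $B$. The second assertion is \eqref{eq:tensor} for $N=\bar R$.
\end{proof}

\subsection{Comparison with Selmer groups and Iwasawa modules}\label{ssc:error}

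For a finite place $v$, let $J_v$ be the ideal of $R$ generated by the elements $\rho(g)-1$ with $g\in D_v$. Put $J=\prod_{v\in T}J_v$.

\begin{lem}\label{lem:height}
No prime of height at most one in $\bar R$ contains $\bar J$, and no prime of height at most one in $R$ contains $J$.
\end{lem}

\begin{proof}
Let $v\in T$. For the first assertion it suffices to find in $\bar J_v\subset\cO[[t]]$ a power series with nonzero reduction in $k[[t]]$ and a nonzero constant, since two such elements are coprime.

No finite place splits completely in the cyclotomic $\Z_p$-extension. So $\bar J_v$ contains an element $a(1+t)^s-1$ with $a\in\cO^\times$ and $0\ne s\in\Z_p$. Its reduction is not constant, hence not zero.

For the constant, we need $g\in D_v$ with $\chi(g)=1$ and $\eta^\gal(g)\neq1$; then $\bar J_v$ contains $\eta^\gal(g)-1$. If $v\mid\fC$, such an element exists in $I_v$. If $v\in\Sigma_p^c$, take a lift $g$ of $\rec_vp$. Then $\chi(g)=1$ by \eqref{eq:cyc}. We have $|\eta_v(p)|=p^{[F_v:\Q_p][\kappa]/2}$, and the embeddings inducing $v$ are all of the form $\sigma c$ with $\sigma\in\Sigma$. By \eqref{eq:avatar} and \eqref{eq:type}, the algebraic number $\eta^\gal(g)$ has complex absolute value
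\[
\prod_{\sigma c\mid v}p^{[\kappa]/2-\kappa_{2,\sigma}}=\prod_{\sigma c\mid v}p^{(\kappa_{1,\sigma}-\kappa_{2,\sigma})/2}<1 .
\]
So $\eta^\gal(g)\ne1$, and the first assertion is proved.

A prime of height at most one in the factorial ring $R$ has the form $(x)$ with $x\in\fm$. If it contained $J$, then $\bar J$ would lie in the proper principal ideal $(\bar x)$, hence in a prime of height one. This contradicts the first assertion.
\end{proof}

\begin{lem}\label{lem:compare}
For every discrete $R$-module $M$, the kernels and cokernels of the natural maps
\[
H^1_T(M)\longrightarrow\Sel(M)\longrightarrow\Hom_{\cG}(X_{\Sigma_p},M)
\]
are annihilated by $J^2$.
\end{lem}

\begin{proof}
We use Sah's lemma: if an \emph{abelian} profinite group $A$ acts on $M$ through $\rho$, then $\rho(g)-1$ annihilates $H^i(A,M)$ for all $g\in A$. Indeed, the conjugation action of $g$ on cohomology is trivial, and here it is multiplication by $\rho(g)$.

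Put $I'_v=I_v\cap G_{K_\infty}$. Let $\Sel^0$, respectively $\Sel'$, consist of the classes in $H^1(G_S,M)$ that vanish on $D_v$, respectively on $I_v'$, for all $v\in T$. Then
\[
\Sel^0\subset\Sel(M)\subset\Sel'.
\]
By \eqref{eq:cone}, the group $H^1_T(M)$ maps onto $\Sel^0$. The kernel is a quotient of $\bigoplus_{v\in T}H^0(D_v,M)$, so $J$ annihilates it.

By inflation and restriction, $\Sel'/\Sel^0$ embeds into $\bigoplus_{v\in T}H^1(D_v/I'_v,M)$. The group $D_v/I_v'$ is abelian, being a subgroup of $D_v/I_v\times\cG$. So $J$ annihilates $\Sel'/\Sel^0$.

Finally, consider the exact sequence
\[
0\to H^1(\cG,M)\to H^1(G_S,M)\to\Hom_\cG(\Gal(F_S/K_\infty),M)\to H^2(\cG,M).
\]
An equivariant homomorphism that vanishes on $I'_v$ vanishes on the inertia groups of all places of $K_\infty$ above $v$. Hence $\Sel'$ is exactly the inverse image of $\Hom_\cG(X_{\Sigma_p},M)$. As $\cG$ is abelian, $J$ annihilates $H^1(\cG,M)$ and $H^2(\cG,M)$. It therefore annihilates the kernel and cokernel of $\Sel'\to\Hom_\cG(X_{\Sigma_p},M)$. The lemma follows from these three statements.
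\end{proof}

\begin{rem}
Our field $K$ is the one used in \cite[Section~3.1.4]{HO}. It may be replaced by any larger finite abelian extension of $F$ linearly disjoint from $\widetilde F$. In that case define $\Sel'$ inside $H^1(F,M)$ by vanishing on $I'_v$ for all finite $v\notin\Sigma_p$, and use $G_F$ in the last exact sequence. At each of the finitely many $v\notin S$ that ramify in $K$, the restriction of a class in $\Sel'$ to $I_v$ is annihilated by $J_v+[K:F]R$. Multiply $J$ by these ideals. Lemma~\ref{lem:height} still holds, with $[K:F]$ as the nonzero constant, and nothing else changes.
\end{rem}

\subsection{Specialisation of the characteristic ideals}\label{ssc:specialisation}

\begin{thm}[Theorem~\ref{Thm:B}]\label{thm:algebraic}
We have $\spc\bigl(\Char_{\LCM}(\Xpsi)\bigr)=\Char_{\Lcyc}(\Sel_{\Af}^\vee)$.
\end{thm}

\begin{proof}
Put $X_\rho=X_{\Sigma_p}\otimes_{\Z_p[[\cG]],\rho}\LCM$. Since $\rho(g)=\Tw(\psi(g)g|_{\widetilde F_\infty})$, this module is the base change of $\Xpsi$ along the automorphism $\Tw$. Hence
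\[
\Char_{\LCM}(X_\rho)=\Tw\bigl(\Char_{\LCM}(\Xpsi)\bigr).
\]
Fix a component $R$, and let $X_R$ be the corresponding component of $X_\rho$. By Lemma~\ref{lem:shapiro}, we must show that $R\to\bar R$ sends $\Char_R(X_R)$ onto $\Char_{\bar R}(\Sel(\bar R^\vee)^\vee)$.

By adjunction, $X_R^\vee=\Hom_\cG(X_{\Sigma_p},R^\vee)$. Lemma~\ref{lem:compare} for $M=R^\vee$ and Lemma~\ref{lem:height} show that $X_R$ and $Y$ have isomorphic localisations at every prime of height at most one. With $B$ as in Proposition~\ref{prop:square}, we get
\[
\Char_R(X_R)=\Char_R(Y)=(\det B).
\]
The same lemmas for $M=\bar R^\vee$ give
\[
\Char_{\bar R}\bigl(\Sel(\bar R^\vee)^\vee\bigr)=\Char_{\bar R}\bigl(H^1_T(\bar R^\vee)^\vee\bigr)=(\det\bar B).
\]
As $\det\bar B$ is the image of $\det B$, the theorem follows.
\end{proof}

\subsection{Application to the Iwasawa main conjecture}\label{ssc:IMC}

\begin{thm}[Theorem~\ref{Thm:C}]\label{thm:main}
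Assume {\upshape(IMC$_{F,\psi}$)}. Then $\Lf$ and $\Char_{\Lcyc}(\Sel_{\Af}^\vee)$ generate the same ideal of $\hLcyc[1/p]$. In particular, $\Sel_{\Af}$ is cotorsion on exactly those components on which $\Lf$ is nonzero. If moreover {\upshape(per)} or \cite[Conjecture~2.26]{HO} holds, then $\Lf$ lies in $\Lcyc$ and generates $\Char_{\Lcyc}(\Sel_{\Af}^\vee)$.
\end{thm}

\begin{proof}
Let $\xi\in\Lcyc$ generate $\Char_{\Lcyc}(\Sel_{\Af}^\vee)$. Applying $\spc$ to (IMC$_{F,\psi}$) and using Theorem~\ref{thm:algebraic}, we obtain $\spc(\Lpsi)\hLcyc=\xi\hLcyc$. The first two assertions now follow from Theorem~\ref{thm:analytic}.

Under either period hypothesis, Remark~\ref{rem:period} gives $\Lf\hLcyc=\xi\hLcyc$. Choose $a\ge0$ with $p^a\Lf\in\Lcyc$. The ring $\hLcyc$ is faithfully flat over $\Lcyc$, so $p^a\Lf\Lcyc=p^a\xi\Lcyc$. Cancelling $p^a$ completes the proof.
\end{proof}

\begin{rem}[On the hypothesis (IMC$_{F,\psi}$)]\label{rem:hsieh}
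Theorems~\ref{Thm:A} and \ref{Thm:B} do not assume (IMC$_{F,\psi}$). So either divisibility in that conjecture implies the corresponding divisibility for $f$ in $\hLcyc[1/p]$.

Moreover, the maximality of $\widetilde F$ was never used. It may be replaced throughout by any $\Z_p^r$-extension of $F$ which contains the cyclotomic $\Z_p$-extension and through which a positive power of $\eta^\gal$ factors, with $\psi$ chosen accordingly. The compositum of the cyclotomic and anticyclotomic extensions qualifies, because $\eta\cdot(\eta\circ c)$ is a power of the norm up to a character of finite order. This is the $\Z_p^{d+1}$-extension studied in \cite{Hsieh} and \cite{BHTY}. Hence the descent from that extension does not require Leopoldt's conjecture.
\end{rem}

\begin{thebibliography}{BCG+19}

\bibitem[BCG+19]{BCGKST} F.~Bleher, T.~Chinburg, R.~Greenberg, M.~Kakde, R.~Sharifi and M.~Taylor, {\em Exterior powers in Iwasawa theory}, arXiv:1903.08834 (2019).

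\bibitem[BHTY25]{BHTY} A.~Burungale, W.~He, Y.~Tian and X.~Ye, {\em Mod $\ell$ non-vanishing of self-dual Hecke $L$-values over CM fields and applications}, arXiv:2508.19706 (2025).

\bibitem[BS19]{BS} K.~B\"uy\"ukboduk and R.~Sakamoto, {\em On the non-critical exceptional zeros of Katz $p$-adic $L$-functions for CM fields}, arXiv:1904.01644 (2019).

\bibitem[Ge75]{Gelbart} S.~Gelbart, {\em Automorphic forms on ad\`ele groups}, Annals of Mathematics Studies \textbf{83}, Princeton University Press (1975).

\bibitem[Gr16]{Greenberg} R.~Greenberg, {\em On the structure of Selmer groups}, in: {\em Elliptic curves, modular forms and Iwasawa theory}, Springer Proc.\ Math.\ Stat.\ \textbf{188}, 225--252 (2016).

\bibitem[HO18]{HO} T.~Hara and T.~Ochiai, {\em The cyclotomic Iwasawa main conjecture for Hilbert cusp forms with complex multiplication}, Kyoto J.\ Math.\ \textbf{58}, no.~1, 1--100 (2018); arXiv:1507.07309.

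\bibitem[HO24]{HO24} T.~Hara and T.~Ochiai, {\em On the $p$-adic $L$-function and Iwasawa Main Conjecture for an Artin motive over a CM field}, arXiv:2407.06983 (2024).

\bibitem[HT93]{HT93} H.~Hida and J.~Tilouine, {\em Anti-cyclotomic Katz $p$-adic $L$-functions and congruence modules}, Ann.\ Sci.\ \'Ec.\ Norm.\ Sup\'er.\ (4) \textbf{26}, no.~2, 189--259 (1993).

\bibitem[HT94]{HT94} H.~Hida and J.~Tilouine, {\em On the anticyclotomic main conjecture for CM fields}, Invent.\ Math.\ \textbf{117}, no.~1, 89--147 (1994).

\bibitem[Hsi14]{Hsieh} M.-L.~Hsieh, {\em Eisenstein congruence on unitary groups and Iwasawa main conjectures for CM fields}, J.\ Amer.\ Math.\ Soc.\ \textbf{27}, no.~3, 753--862 (2014).

\bibitem[Kata20]{Kataoka20} T.~Kataoka, {\em Fitting ideals in two-variable equivariant Iwasawa theory and an application}, arXiv:2008.02967 (2020).

\bibitem[Kata21]{Kataoka21} T.~Kataoka, {\em Higher codimension behavior in equivariant Iwasawa theory for CM-fields}, arXiv:2103.13707 (2021).

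\bibitem[Kato04]{Kato} K.~Kato, {\em $p$-adic Hodge theory and values of zeta functions of modular forms}, Ast\'erisque \textbf{295}, 117--290 (2004).

\bibitem[Katz78]{Katz} N.~M.~Katz, {\em $p$-adic $L$-functions for CM fields}, Invent.\ Math.\ \textbf{49}, 199--297 (1978).

\bibitem[Man76]{Manin} Yu.~I.~Manin, {\em Non-Archimedean integration and $p$-adic Jacquet--Langlands $L$-functions}, Uspehi Mat.\ Nauk \textbf{31}, 5--54 (1976).

\bibitem[Maz89]{Mazur} B.~Mazur, {\em Deforming Galois representations}, in: {\em Galois groups over $\Q$}, Math.\ Sci.\ Res.\ Inst.\ Publ.\ \textbf{16}, Springer, 385--437 (1989).

\bibitem[Mil06]{Milne} J.~S.~Milne, {\em Arithmetic duality theorems}, second edition, BookSurge (2006).

\bibitem[Nek06]{Nekovar} J.~Nekov\'a\v{r}, {\em Selmer complexes}, Ast\'erisque \textbf{310} (2006).

\bibitem[Och12]{Ochiai} T.~Ochiai, {\em Several variables $p$-adic $L$-functions for Hida families of Hilbert modular forms}, Doc.\ Math.\ \textbf{17}, 807--849 (2012).

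\bibitem[Ru91]{Rubin} K.~Rubin, {\em The ``main conjectures'' of Iwasawa theory for imaginary quadratic fields}, Invent.\ Math.\ \textbf{103}, no.~1, 25--68 (1991).

\bibitem[SU14]{SU} C.~Skinner and E.~Urban, {\em The Iwasawa main conjectures for $GL_2$}, Invent.\ Math.\ \textbf{195}, no.~1, 1--277 (2014).

\end{thebibliography}
\end{document}
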